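\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ot}{\tilde O}
\newcommand{\TCt}{\mathrm{TC}_{\mathrm{time}}}
\newcommand{\TCa}{\mathrm{TC}_{\mathrm{arcs}}}

\title{Strongly Polynomial Maximum Flow by Rounding and Merging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the strongly polynomial maximum flow bounds of Dadush,
Orlin, Sidford, and V\'egh (SODA 2026). For a network with $n$ nodes, $m$ arcs,
and $m_c$ nodes plus capacitated arcs, these are
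$\Ot(n^{\omega-1}m_c+nm_c^{1+o(1)})$ deterministic time,
$\Ot(n^{\omega-1}m_c)$ randomized time, and $m^{1+o(1)}D$ deterministic time
given a representing tree of depth $D$.

Like theirs, our proof is a reduction to maximum flow with small integer
capacities and to the incremental transitive cover problem. Our reduction keeps
no feasible flow and no residual capacities. It repeatedly rounds a vector of
node imbalances, commits most of an optimal flow for the rounded vector, and
merges the endpoints of committed arcs one phase later. The data structure only
has to report reachability, because the flow on the original arcs can be
reconstructed afterwards.
\end{abstract}

\section{Introduction}

An instance of the maximum flow problem consists of a directed graph $G=(V,E)$
with $n$ nodes and $m$ arcs, two terminals $s,t\in V$, and capacities
$u\in(0,\infty]^E$. For polynomially bounded integer capacities it can be solved
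in $m^{1+o(1)}$ time~\cite{CKL,BCK}. These algorithms are \emph{weakly
polynomial}: their running time grows with the bit length of the capacities. A
\emph{strongly polynomial} algorithm performs $\mathrm{poly}(n,m)$ arithmetic
operations and comparisons, each counted as one step, and uses polynomial space
on rational input.

For general networks, the algorithms of King, Rao, and Tarjan~\cite{KRT} and
Orlin~\cite{Orlin13} together give a strongly polynomial bound of $O(mn)$.
Dadush, Orlin, Sidford, and V\'egh~\cite{DOSV} obtained much better bounds for
two classes of networks. This paper proves their bounds with a simpler algorithm
and analysis.

\subsection{Our results}

\paragraph{Networks with Few Capacitated Arcs.}
Let $m_c$ be $n$ plus the number of arcs of finite capacity, and let $\omega$ be
the matrix multiplication exponent. The notation $\Ot(\cdot)$ hides
polylogarithmic factors.

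\begin{theorem}[{Few Capacitated Arcs, \cite[Theorem 1.1]{DOSV}}]\label{thm:fmm}
Maximum flow can be solved by a deterministic strongly polynomial algorithm in
time $\Ot(n^{\omega-1}m_c+nm_c^{1+o(1)})$, and by a randomized one in time
$\Ot(n^{\omega-1}m_c)$.
\end{theorem}

Bipartite $b$-matching, node-capacitated flow, and maximum closure reduce to
instances with $m_c=O(n)$, and so take $n^{\omega+o(1)}$ time.

\paragraph{Networks of Small Tree-Depth.}
An arc \emph{respects} a rooted tree on $V$ if one of its ends is an ancestor of
the other. The tree \emph{represents} $G$ if all arcs of $G$ respect it.

\begin{theorem}[{Small Tree-Depth, \cite[Theorem 1.4]{DOSV}}]\label{thm:td}
Given a tree of depth $D$ representing $G$, maximum flow can be solved by a
deterministic strongly polynomial algorithm in time $m^{1+o(1)}D$.
\end{theorem}

\subsection{Maximum flow via incremental transitive cover}

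For an arc set $A$, let $A^\tr$ be the set of pairs $(v,w)$, $v\ne w$, such that
$v$ reaches $w$ in $A$. Let $A[S]$ be the set of arcs of $A$ with both ends in
$S$. A \emph{transitive cover} of $S$ in $A$ is a set $H\subseteq A^\tr$ with
$H^\tr[S]=A^\tr[S]$. An \emph{incremental transitive cover data structure}
accepts arc insertions and returns covers of queried node sets. On $n$ nodes,
with $i$ insertions and queries of total size $j$, let $\TCt(n,i,j)$ bound its
running time and let $\TCa(n,i,j)$ bound the total number of arcs it returns.

\begin{theorem}[Meta Theorem]\label{thm:meta}
Maximum flow can be solved by a strongly polynomial algorithm in time
\[
\TCt(n,O(m),O(m_c))+\bigl(\TCa(n,O(m),O(m_c))+m\bigr)^{1+o(1)} .
\]
\end{theorem}

This is \cite[Theorem 1.6]{DOSV} under a weaker hypothesis. There the data
structure must also produce a \emph{witness list}, which encodes a path for each
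arc returned. If such a list is available, we also obtain the finer count of
solver work in \cite[Theorem 6.1]{DOSV}; see Remark~\ref{rem:wit}.

\subsection{Overview of the algorithm}

We first replace the capacities by imbalances on $m_c$ nodes. Each phase rounds
the imbalances to polynomial precision and solves the rounded problem on a
transitive cover of the nodes that are not rounded to zero. After a small margin
is subtracted from every arc, the solution is contained in an exact optimum, so
we commit it. This shrinks the imbalances by a large polynomial factor. One
phase later, the flow on each committed arc far exceeds all that remains to be
sent, and we merge its ends. A node with significant imbalance soon meets a
committed arc and is merged. Hence the queries have total size $O(m_c)$.

The committed flow uses arcs of the transitive closure. Once all merges are
known, we compute for each original arc the phase in which it comes to lie on a
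cycle. The arc is needed explicitly only for the flows of that phase and the
next. The whole flow can therefore be rebuilt from subproblems of total size
$O(m)$.

\paragraph{Comparison to the algorithm of \cite{DOSV}.}
That algorithm maintains a feasible flow, and its counting argument needs this
flow to stay nearly basic. This requires safe capacities, a repair step after
each solver call, and a case analysis over gap, boundary, shortcut, and
extension arcs. We give up flow conservation until the end, and the counting
argument becomes the short Lemma~\ref{lem:count}. We also dispense with rooted
witness lists and with witnesses for Boolean matrix products.

We use no result of \cite{DOSV}, but we keep several of its ideas: transitive
covers, auxiliary arcs into $s$ and out of $t$, and a one-phase delay before
merging, which is the role of their gap arcs. The data structures of
Sections~\ref{sec:general} and~\ref{sec:td} are theirs with the path information
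removed. Section~\ref{sec:fmm} follows their plan of computing closures on
nested sets of nodes ordered by magnitude.

\emph{Additional related work:}
Removing capacities by subdivision, contracting arcs of large flow, and charging
work to contractions come from Orlin's minimum cost flow
algorithm~\cite{Orlin93}. Compressing a flow network by transitive closure is
from~\cite{Orlin13}. Rounding combined with proximity goes back to
Tardos~\cite{Tardos}; see also~\cite{CGST,HS}. Matrix multiplication was used
for transitive closure with lookahead by Sankowski and Mucha~\cite{SM}. The
closest later work is by Karczmarz and Pilarski~\cite{KP}, who parallelize a
variant of the algorithm of \cite{DOSV}. They retain its framework, and they too
reroute flow without explicit witness lists.

\subsection{Overview of the paper}

Section~\ref{sec:prelim} lists the tools we cite and removes the capacities.
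Section~\ref{sec:alg} presents the algorithm. Section~\ref{sec:analysis}
analyzes it and proves Theorem~\ref{thm:meta}. Section~\ref{sec:apps} proves
Theorems~\ref{thm:fmm} and~\ref{thm:td}.

\section{Preliminaries}\label{sec:prelim}

We assume that $G$ has no loops or parallel arcs, that $10\le n=O(m)$, and that
the maximum flow value is finite. For a real vector $f$ indexed by arcs,
$\partial f(v)$ is the outflow minus the inflow at $v$. For a vector $b$ on nodes
and a node set $Y$, we write $b(Y)=\sum_{v\in Y}b(v)$. An arc \emph{crosses} $Y$
if exactly one of its ends is in $Y$, and $f$ crosses $Y$ if some arc of
$\supp f$ does. Always $|\partial f(Y)|\le\|f\|_1$, and $\partial f(Y)=0$ if $f$
does not cross $Y$.

\subsection{Tools}

As in \cite{DOSV}, we use the following as a black box and call it the
\emph{solver}.

\begin{theorem}[\cite{BCK,BLL}]\label{thm:solver}
In a network with $n$ nodes, $m$ arcs, and integer capacities at most $M$, an
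integral maximum flow can be found deterministically in time
$m^{1+o(1)}\log^{O(1)}M$, and with high probability in time
$\Ot((m+n^{1.5})\log^{O(1)}M)$.
\end{theorem}

We also use two classical $O(m\log n)$-time routines. The first cancels all
directed cycles in the support of a flow~\cite{ST}. The second takes a digraph
whose arcs have known arrival times and computes the hierarchy of strong
components formed over time~\cite{Tarjan}. In particular, it finds the first
time at which each arc lies on a directed cycle. Finally, repeated squaring
computes the transitive closure of a $k$-node graph in $\Ot(k^\omega)$ time.

\subsection{Removing the capacities}\label{sec:uncap}

Build a network $G'$ from $G$ as follows. Replace each arc $e=(i,j)$ of finite
capacity by an \emph{arc node} $e$, an arc $(i,e)$ of capacity $u_e$, and
infinite-capacity arcs $(e,i)$ and $(e,j)$. Let $W$ be the resulting node set,
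and put
\[
N=|W|=m_c,\qquad W^\circ=W\setminus\{s,t\}.
\]
Add infinite-capacity \emph{return arcs} $(v,s)$ and $(t,v)$ for all
$v\in W^\circ$. Every simple $s$--$t$ path of $G'$ is a subdivided path of $G$.
So cancelling cycles turns a maximum flow of $G'$ into one of $G$.

Any flow in $G'$ can be made to saturate all finite arcs, by pushing flow around
the cycles $i,e,i$. Let $A_1$ be the set of infinite arcs of $G'$. For
$v\in W^\circ$, let $b_1(v)$ be the total finite capacity entering $v$ minus that
leaving $v$. Our task is then to maximize $\partial f(s)$ over all $f\ge0$ on
$A_1$ with $\partial f=b_1$ on $W^\circ$.

More generally, consider an arc set $A\supseteq A_1$ on $W$ and a vector of
\emph{imbalances} $b\in\R^{W^\circ}$. A \emph{$b$-flow} is a vector $f\ge0$ on
$A^\tr$ with $\partial f=b$ on $W^\circ$. It is \emph{optimal} if it maximizes
$\partial f(s)$.

For the analysis, fix a minimum cut $X$ of $G'$, with $s\in X$ and $t\notin X$.
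Call $(A,b)$ \emph{valid} if no arc of $A$ leaves $X$ and some $b$-flow does not
cross $X$. A maximum flow sends nothing into a minimum cut, so $(A_1,b_1)$ is
valid. For a valid pair, every $b$-flow satisfies
$\partial f(s)+b(X\setminus\{s\})=\partial f(X)\le0$. Therefore
\begin{equation}\label{eq:opt}
f\text{ is optimal}\iff\partial f(X)=0\iff f\text{ does not cross }X .
\end{equation}

We include the proof of the following standard fact.

\begin{lemma}[Proximity]\label{lem:prox}
Let $(A,b)$ be valid and let $y$ be an optimal $\tilde b$-flow. Then some optimal
$b$-flow $z$ has $\|z-y\|_\infty\le\|b-\tilde b\|_1$.
\end{lemma}

\begin{proof}
Take an optimal $b$-flow $z'$. Decompose $z'-y$ into cycle and path flows that
agree with it in sign on every arc, with each path leading from a node where
$\partial(z'-y)$ is positive to one where it is negative. Let $c$ be the sum of
the cycles and of the paths between $s$ and $t$. Then $y+c$ is a
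$\tilde b$-flow, so $\partial c(s)\le0$. Hence $z=z'-c$ is an optimal $b$-flow.
Each remaining path has an end in $W^\circ$, so their total weight is at most
$\|b-\tilde b\|_1$.
\end{proof}

\section{The Maximum Flow Meta-Algorithm}\label{sec:alg}

The algorithm maintains a pair $(A,b)$ and a partition of $W$ into
\emph{classes}, each with a \emph{root}. When two classes merge, the new class
keeps one of the two roots. We prefer a terminal to any other node, and a node
of $V$ to an arc node. Updates to $b$ apply on $W^\circ$ only.

\medskip\noindent
\textbf{Algorithm 1.} Start with $(A,b)=(A_1,b_1)$, singleton classes, and
$g_0=0$. While $b\ne0$, perform phases $\tau=1,2,\ldots$ as follows.
\begin{enumerate}
\item \emph{Round.} Set $\Delta_\tau=\|b\|_1$ and
$\delta_\tau=\Delta_\tau/N^{16}$. Obtain $\tilde b$ by rounding each entry of $b$
towards zero to a multiple of $\delta_\tau$. Call $v$ \emph{active} if
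$\tilde b(v)\ne0$.
\item \emph{Solve.} Find an optimal $\tilde b$-flow $y$ whose entries are
multiples of $\delta_\tau$ and at most $2\Delta_\tau$.
\item \emph{Commit.} Set $g_\tau=\max\{y-N\delta_\tau,0\}$ entrywise, and
$b\gets b-\partial g_\tau$.
\item \emph{Merge.} Go through the arcs $(v,w)\in\supp g_{\tau-1}$ of the
previous phase. If $v$ and $w$ are in different classes, add $(w,v)$ to $A$ and
merge the two classes.
\item \emph{Gather.} Let $q_\tau$ send $b(v)$ directly from each non-root $v$ to
its root, or $-b(v)$ in the opposite direction if $b(v)<0$. Set
$b\gets b-\partial q_\tau$.
\end{enumerate}
Finally, convert $\sum_\tau(g_\tau+q_\tau)$ into a flow on $A_1$ as described in
Section~\ref{sec:recover}.

\paragraph{Creating the auxiliary network.}
An arc node $e=(i,j)$ will only ever have the \emph{neighbors} $i,j,s,t$ in $A$.
This lets us run the data structure on $V$ alone. It stores the set $\hat A$ of
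ordered pairs of distinct nodes of $V$ that are joined by an arc of $A$, or by a
two-arc path through an arc node. Thus $\hat A^\tr=A^\tr[V]$, and each arc of $A$
causes $O(1)$ insertions.

Let $S_\tau$ consist of $s$, $t$, the active nodes, and the neighbors of the
active arc nodes. Query a cover of $S_\tau\cap V$ in $\hat A$. Add to it the arcs
of $A$ at the active arc nodes and the return arcs of all active nodes. The
result $H$ is a transitive cover of $S_\tau$ in $A$. We will choose $y$ supported
on $H$, so Step~4 indeed gives no arc node a new neighbor.

\paragraph{Solving the rounded instance.}
Every $\tilde b$-flow decomposes into cycles and paths between nodes of $S_\tau$.
The cycles can be dropped and the paths rerouted in $H$, so it suffices to
optimize over $H$. Give the arcs of $H$ infinite capacity. Add an arc $(s,v)$ of
capacity $\tilde b(v)$ if $\tilde b(v)>0$, and an arc $(v,t)$ of capacity
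$-\tilde b(v)$ if $\tilde b(v)<0$. Compute a maximum flow, and saturate the added
arcs by pushing flow around the 2-cycles they form with return arcs. As in
Section~\ref{sec:uncap}, the restriction $y$ to $H$ is an optimal
$\tilde b$-flow.

As long as $(A,b)$ is valid, $H$ has no $s$--$t$ path, so the maximum flow value
is at most $\Delta_\tau$. In the solver call we may therefore replace $\infty$ by
$\Delta_\tau$. In units of $\delta_\tau$, all capacities are then integers at
most $N^{16}$, and $y$ has the form required in Step~2.

\section{Analyzing the Meta-Algorithm}\label{sec:analysis}

We prove the following detailed form of Theorem~\ref{thm:meta}.

\begin{theorem}\label{thm:main}
Algorithm 1 is strongly polynomial and yields a maximum flow of $G$. If the
covers returned have $K$ arcs in total, then the following bounds hold.
\begin{enumerate}[(i)]
\item There are $O(m)$ insertions, and $\sum_\tau|S_\tau|=O(N)$.
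\item All solver calls have capacities at most $N^{O(1)}$. The calls in Step~2
have $O(N+K)$ arcs in total. The other calls have $O(m)$ arcs and $O(N)$ nodes in
total.
\item The work outside the solver and the data structure is $O(K)+\Ot(m)$.
\end{enumerate}
\end{theorem}

We write $(A_\tau,b_\tau)$ for the pair at the start of phase $\tau$.

\subsection{Maintaining validity}

\begin{lemma}\label{lem:valid}
After each phase $\tau$, the pair $(A,b)$ is valid, the nodes of each class reach
one another in $A$, and $b$ vanishes outside the roots. Neither $g_\tau$ nor
$q_\tau$ crosses $X$.
\end{lemma}

\begin{proof}
We use induction on $\tau$. Since $\|b_\tau-\tilde b\|_1\le N\delta_\tau$,
Lemma~\ref{lem:prox} gives an optimal $b_\tau$-flow $z\ge g_\tau$.
By~\eqref{eq:opt}, neither $z$ nor $g_\tau$ crosses $X$.

An arc $(w,v)$ added in Step~4 does not cross $X$, since $g_{\tau-1}$ does not.
Also $v$ already reaches $w$, so the nodes of the merged class reach one another.
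As no arc leaves $X$, each class lies on one side of $X$. Hence $s$ and $t$
remain roots, and $q_\tau$ does not cross $X$. Step~5 makes $b$ vanish outside
the roots. Finally, $z-g_\tau$ plus the reversal of $q_\tau$ is a
$b_{\tau+1}$-flow on $A_{\tau+1}^\tr$ that does not cross $X$.
\end{proof}

\subsection{Bounding the number of active nodes}

\begin{lemma}\label{lem:decay}
We have $\|g_\tau\|_1\le2N^2\Delta_\tau$, $\|q_\tau\|_1\le N^4\delta_\tau$, and
$\Delta_{\tau+1}\le N^4\delta_\tau$. In particular,
$\delta_{\tau+1}\le N^{-12}\delta_\tau$.
\end{lemma}

\begin{proof}
There are fewer than $N^2$ arcs, which gives the first bound. After Step~3 the
imbalance vector is $(b_\tau-\tilde b)+\partial(y-g_\tau)$, where
$0\le y-g_\tau\le N\delta_\tau$. Its $\ell_1$-norm is at most
$N\delta_\tau+2N^3\delta_\tau\le N^4\delta_\tau$. This bounds $\|q_\tau\|_1$, and
gathering does not increase the norm.
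\end{proof}

\begin{lemma}\label{lem:count}
The number of active nodes, summed over all phases, is at most $6N$.
\end{lemma}

\begin{proof}
Let the root of a class $C$ be active in phase $\tau$, and suppose that $C$ is
still a class at the start of phase $\tau+3$. By Step~4, neither $g_\tau$ nor
$g_{\tau+1}$ crosses $C$. The flows $q_\tau$ and $q_{\tau+1}$ stay within
classes. This gives the contradiction
\[
\delta_\tau\le|b_\tau(C)|=|b_{\tau+2}(C)|\le\Delta_{\tau+2}\le N^{-8}\delta_\tau .
\]
So each class has an active root in at most three phases. The classes that ever
appear form a laminar family on $W$, so there are at most $2N$ of them.
\end{proof}

Every phase has an active node, so the loop ends after $T\le6N$ phases.

\subsection{Recovering the flow}\label{sec:recover}

Let $d=\sum_\tau\partial(g_\tau+q_\tau)\in\R^W$. The loop ends with $b=0$, so
$d=b_1$ on $W^\circ$. Lemma~\ref{lem:valid} gives $d(X)=0$. By~\eqref{eq:opt},
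any $f\ge0$ on $A_1$ with $\partial f=d$ solves our problem. We first meet these
equations approximately, leaving some flow to spare on each arc we use. We then
remove the error along a spanning forest.

Let $A_{T+1}$ be the final arc set, and obtain $A_{T+2}$ by performing Step~4
once more, for $g_T$. The \emph{level} of $e\in A_1$ is the least
$\tau\in\{1,\dots,T\}$ such that $e$ lies on a directed cycle of $A_{\tau+2}$, or
$\infty$ if there is none. One call to the algorithm of \cite{Tarjan} gives all
levels. The \emph{$\tau$-components} are the components of the undirected graph
on $W$ formed by the arcs of level at most $\tau$. For $\tau\le0$ they are
singletons.

\begin{lemma}\label{lem:route}
Using solver calls with $O(m)$ arcs and $O(N)$ nodes in total, we can compute
$h_1,\dots,h_T\in\R^{A_1}$ such that the following hold for every $\tau$.
\begin{enumerate}[(a)]
\item Each arc of $\supp g_\tau$ has both ends in one $\tau$-component.
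\item $\partial h_\tau(Y)=\partial g_\tau(Y)$ for each $(\tau-2)$-component $Y$,
and $\|h_\tau\|_1\le3N^4\Delta_\tau$.
\item The sum $h=h_1+\dots+h_T$ is nonnegative, and at least $\delta_\tau/N^3$ on
each arc of level $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(v,w)\in\supp g_\tau$, fix a $v$--$w$ path $P_{vw}$ in $A_\tau$. These paths
are used only in the analysis. Since $w$ reaches $v$ in $A_{\tau+2}$, the arcs of
$P_{vw}$ in $A_1$ have level at most $\tau$. Its other arcs are reversals of arcs
of $\supp g_\sigma$ with $\sigma\le\tau-2$, and by induction they lie inside
$(\tau-2)$-components. This proves (a).

Let $G_\tau$ consist of the arcs of levels $\tau-1$ and $\tau$, with the
$(\tau-2)$-components contracted. Put $\varepsilon=\delta_\tau/N^2$. We take
$h_\tau$ to be zero outside $G_\tau$ and to satisfy
\begin{equation}\label{eq:sys}
\partial h_\tau=\partial g_\tau\text{ at the nodes of }G_\tau,\qquad
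h_\tau\ge\varepsilon\text{ on level }\tau,\qquad
h_\tau\ge-\delta_\tau\text{ on level }\tau-1 .
\end{equation}

\emph{Feasibility.} Sending $g_\tau(v,w)$ along each $P_{vw}$ gives a vector
$p\ge0$ on $G_\tau$ that satisfies the equations. Its positive entries are at
least $\delta_\tau$. Consider an arc $e$ of level $\tau$ with $p(e)=0$, and a
directed cycle through $e$ in $A_{\tau+2}$. The arcs of this cycle in $A_1$ have
level at most $\tau$. Any other arc of the cycle reverses some
$(v,w)\in\supp g_\sigma$ with $\sigma\le\tau$. If $\sigma=\tau$, replace it by
$P_{vw}$ traversed backwards. If $\sigma<\tau$, use (a) to replace it by an
undirected path of arcs of level below $\tau$. After contracting and
shortcutting, we have a simple cycle in $G_\tau$ that traverses $e$ forwards.
Each arc it traverses backwards has level $\tau-1$ or has $p\ge\delta_\tau$.

Push $\varepsilon$ around one such cycle for each such $e$. There are fewer than
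$N^2$ cycles, so no arc loses more than $\delta_\tau-\varepsilon$. An arc of
level $\tau$ with $p=0$ loses nothing and gains at least $\varepsilon$.
Hence~\eqref{eq:sys} is feasible.

\emph{Computation.} Subtracting the lower bounds turns~\eqref{eq:sys} into an
uncapacitated supply and demand problem. Its data are multiples of
$\varepsilon$, and its total supply is at most $\|g_\tau\|_1+N^2\delta_\tau$. One
solver call solves it, with a super source, a super sink, and all arcs capped at
the total supply. Then $\|h_\tau\|_\infty\le3N^2\Delta_\tau$, which gives (b). An
arc of level $\tau$ occurs only in $G_\tau$ and $G_{\tau+1}$, so on it
$h\ge\delta_\tau/N^2-N^{-12}\delta_\tau$. This gives (c) and the bound on the
number of arcs. Loops and isolated nodes need not be passed to the solver. Every
other node of $G_\tau$ is a $(\tau-2)$-component that is not a $\tau$-component.
So each of the at most $2N$ distinct components is a node in at most two calls.
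\end{proof}

\begin{lemma}\label{lem:fix}
Given $d$, $h$, and levels satisfying (a)--(c), we can find $f\ge0$ on $A_1$ with
$\partial f=d$ in $\Ot(m)$ time.
\end{lemma}

\begin{proof}
The classes used by $q_\sigma$ were formed from $g_1,\dots,g_{\sigma-1}$. So by
(a), $q_\sigma$ crosses no $(\sigma-1)$-component. Let $F$ be a minimum spanning
forest of the arcs of finite level, with levels as weights. By this observation
and (b), $d-\partial h$ sums to zero on each tree of $F$. Working from the leaves,
compute the signed vector $r$ on $F$ with $\partial r=d-\partial h$, and put
$f=h+r$.

Let $e\in F$ have level $\tau$, and let $Y$ be the node set of one of the two
trees created by deleting $e$. By minimality of $F$, the set $Y$ is a union of
$(\tau-1)$-components. Hence $\partial q_\sigma(Y)=0$ for $\sigma\le\tau$, and
$\partial g_\sigma(Y)=\partial h_\sigma(Y)$ for $\sigma\le\tau+1$. Reading terms
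beyond $T$ as zero, Lemma~\ref{lem:decay} and (b) give
\[
|r(e)|=|d(Y)-\partial h(Y)|
\le\sum_{\sigma>\tau}\bigl(\|q_\sigma\|_1+\|g_{\sigma+1}\|_1+\|h_{\sigma+1}\|_1\bigr)
\le\sum_{\sigma>\tau}4N^8\delta_\sigma\le\frac{8\delta_\tau}{N^4}.
\]
By (c) and $N\ge10$, this is at most $h(e)$. So $f\ge0$.
\end{proof}

\subsection{Running time and strong polynomiality}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:meta}]
Correctness follows from Sections~\ref{sec:recover} and~\ref{sec:uncap}. We have
$|A_1|=O(m)$, and Step~4 adds fewer than $N$ arcs in all. Also $|S_\tau|$ is at
most five times the number of active nodes. So Lemmas~\ref{lem:count}
and~\ref{lem:route} give (i) and (ii).

For (iii), maintain classes and components by relabeling the smaller set in each
merge. Keep $W^\circ$ in a search tree ordered by $|b(v)|$, together with
$\|b\|_1$, and update it at the end of each phase. An entry changes in phase
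$\tau$ only if it belongs to the root of a class that is merged in that phase or
is crossed by $g_\tau$. In the latter case the class is merged in the next
Step~4. So there are $O(N)$ updates. Each active entry is rounded by binary
search in $O(\log N)$ steps. What remains is $O(1)$ work per arc of each network
$H$ and $G_\tau$, and $\Ot(m)$ work for maintaining $\hat A$, computing levels,
applying Lemma~\ref{lem:fix}, and cancelling cycles.

For rational input, let $Q$ be the product of the denominators of the finite
capacities. All imbalances and flows are integer multiples of $1/(QN^{16T+2})$.
Their absolute values are at most $N^{O(1)}$ times the largest finite capacity.
Since $T\le6N$, they have polynomial bit length. This proves
Theorem~\ref{thm:main}, and Theorem~\ref{thm:meta} follows by
Theorem~\ref{thm:solver}.
\end{proof}

\begin{remark}\label{rem:wit}
Suppose the data structure provides a witness list, as assumed in \cite{DOSV}.
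Each entry of the list is an inserted arc or the concatenation of two earlier
entries. Each returned arc is an entry that expands to a path of previously
inserted arcs. Then recovery needs no solver calls. Let $h_\tau$ be $g_\tau$
routed along these paths, expanded from $\hat A$ to $A_\tau$, with the arcs
outside $A_1$ dropped. One backward pass through the list computes
$h=\sum_\tau h_\tau$. Redefine the level of $e$ as the least $\tau$ with
$h(e)\ge\delta_\tau$. Now (c) is immediate, (a) follows by the same induction as
before, and (b) holds because the dropped arcs lie inside
$(\tau-2)$-components and $h_\tau\le\|g_\tau\|_1$. So Lemma~\ref{lem:fix} applies,
and the solver sees only $O(m_c+K)$ arcs, as in \cite[Theorem 6.1]{DOSV}. We do
not use this variant below.
\end{remark}

\section{Data Structures and Maximum Flow Algorithms}\label{sec:apps}

\subsection{General graphs}\label{sec:general}

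The set of nodes reachable from a fixed node can be maintained under insertions
in linear total time. Whenever a new arc leads from a reached node to an
unreached one, we resume the graph search at its head. Doing this for every node
maintains $\hat A^\tr$ in $O(mn)$ time~\cite{Italiano}. Answer a query $S$ by
$\hat A^\tr[S]$ if $|S|^2\le m$, and by $\hat A$ otherwise. The answer has
$O(|S|\sqrt m)$ arcs. Theorem~\ref{thm:meta} then gives the bound
$O(mn+m^{3/2+o(1)})$ of \cite[Theorem 1.7]{DOSV}.

\subsection{Bounded tree-depth}\label{sec:td}

\begin{proof}[Proof of Theorem~\ref{thm:td}]
Move $s$ and $t$ above all other nodes of the tree, which increases its depth by
at most two. For each node $a$, consider the arcs of $\hat A$ with both ends in
the subtree of $a$. In this subgraph, maintain the set $\mathrm{Out}(a)$ of nodes
reachable from $a$ and the set $\mathrm{In}(a)$ of nodes that reach $a$, as in
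Section~\ref{sec:general}. Each node and each arc lies in $O(D)$ subtrees, so the
total time is $O(mD)$.

To answer a query $S$, consider each $v\in S$ and each proper ancestor $a$ of
$v$. Output $(v,a)$ if $v\in\mathrm{In}(a)$, and $(a,v)$ if
$v\in\mathrm{Out}(a)$. This takes $O(|S|D)$ time, and the output arcs respect the
tree. So do all arcs of $\hat A$, since each of them meets a terminal, joins the
ends of an arc of $G$, or reverses an output arc.

To see that the output is a cover, take a path from $v\in S$ to $w\in S$, and let
$a$ be a node of least depth on it. An arc crossing the subtree of $a$ has a
proper ancestor of $a$ as an end. So the path stays inside the subtree, and
$v\in\mathrm{In}(a)$ and $w\in\mathrm{Out}(a)$.

Thus $K=O(mD)$, and Theorem~\ref{thm:main} gives total time
$(mD)^{1+o(1)}=m^{1+o(1)}D$.
\end{proof}

\subsection{Few capacitated arcs}\label{sec:fmm}

Here we answer each query by $\hat A^\tr[S_\tau\cap V]$, so all arcs of
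$\supp g_\tau$ lie inside $S_\tau$. To compute these answers quickly, we predict
which nodes the next phases will touch.

Call a subset of $W$ \emph{closed} if it contains the neighbors of its arc nodes
and the current roots of all its nodes. The \emph{hull} of $Y$ is its smallest
closed superset. Every non-singleton class has its root in $V$. So the hull is
obtained by adding neighbors and then roots, and has size at most $10|Y|$.

Let $Z_\tau$ be the hull of $S_{\tau-1}\cup S_\tau$ at the start of phase $\tau$,
where $S_0=\emptyset$. Then $\sum_\tau|Z_\tau|=O(N)$. Phase $\tau$ queries nodes,
inserts arcs into $\hat A$, and changes $b$ only inside $Z_\tau$. It merges only
classes whose roots are in $Z_\tau$.

\begin{lemma}[Lookahead]\label{lem:look}
At the start of phase $\tau$, let $Y$ consist of $k$ nodes of $W^\circ$ with
largest $|b(v)|$, or of all of $W^\circ$ if $|W^\circ|<k$. Let $U$ be the hull of
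$Y\cup Z_\tau$. If $|Z_\tau|+\dots+|Z_\sigma|\le k$, then
$Z_\tau,\dots,Z_\sigma\subseteq U$.
\end{lemma}

\begin{proof}
Otherwise, let $\rho\in(\tau,\sigma]$ be the first phase with
$Z_\rho\not\subseteq U$. At its start, $U$ is still closed, $U$ contains
$S_{\rho-1}$, and $b$ is unchanged outside $U$. So some node $v\notin U$ is active
in phase $\rho$. Then $|Y|=k$, and every $w\in Y$ has
$|b_\tau(w)|\ge|b_\tau(v)|\ge\delta_\rho$. Thus either $b(w)$ has changed since
the start of phase $\tau$, or $w$ is active in phase $\rho$. In both cases
$w\in Z_\tau\cup\dots\cup Z_\rho$. This union also contains $v$, so it has more
than $k$ nodes, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fmm}]
Fix a power of two $L=O(N)$ that bounds $\sum_\tau|Z_\tau|$. Lay the phases out
consecutively in $[0,L)$, giving phase $\tau$ a segment of length $|Z_\tau|$. A
\emph{block} is a dyadic subinterval of $[0,L)$ that contains the entire segment
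of at least one phase. While the phases of a block $I$ run, we keep a set
$V_I\subseteq V$ that contains $Z_\tau\cap V$ for all of them. We also keep a
graph $R_I$ on $V_I$ with
\begin{equation}\label{eq:inv}
R_I^\tr=\hat A^\tr[V_I].
\end{equation}

For $I=[0,L)$, take $V_I=V$ and $R_I=\hat A$. Any other block $I$, of length $k$
and with parent block $J$, is set up when its first phase starts. We take $U$
from Lemma~\ref{lem:look}, and put $V_I=U\cap V_J$ and $R_I=R_J^\tr[V_I]$. Then
$|V_I|=O(\min\{k,n\})$. An arc inserted during a phase is added to $R_I$ for each
of the $O(\log N)$ blocks containing that phase. This preserves~\eqref{eq:inv},
because both ends of the arc are in $V_I$. The query of a phase is answered by
computing $R_I^\tr$ for the smallest block $I$ containing the phase.

A block is the smallest one only for a phase that straddles its midpoint. So we
compute at most three closures of each $R_I$, two for its children and one for a
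query. Insertions cost $\Ot(m)=\Ot(n^2)$. The remaining time in the data
structure is
\[
\sum_{k=1,2,4,\dots,L}\frac Lk\cdot\Ot\bigl(k+\min\{k,n\}^\omega\bigr)
=\Ot(Nn^{\omega-1}).
\]

The covers have $K\le\sum_\tau n|S_\tau|=O(nN)$ arcs, and $m\le n^2\le nN$. By
Theorem~\ref{thm:main}, the solver calls have $O(nN)$ arcs and $O(N)$ nodes in
total. The deterministic solver therefore takes $nN^{1+o(1)}$ time. The
randomized one takes $\Ot(nN+N^{1.5})=\Ot(nN)$ time, as $N\le n^2$. Each of its
answers can be checked in linear time, and allowing $O(\log N)$ attempts per call
makes all calls succeed with high probability. Since $N=m_c$ and $\omega\ge2$,
both bounds follow.
\end{proof}

\end{document}
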